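\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Message-Dependent Artificial Noise Attains the\\Secrecy Outage Capacity of Slow Fading MISO Channels\\in the High-Secrecy Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study secure transmission from $N$ antennas over slow Rayleigh fading, against a noiseless eavesdropper whose channel is unknown and under a secrecy outage constraint $\epsilon$. The optimized artificial-noise design of Zhang, Zhou and McKay has rate zero whenever the signal-to-noise ratio (SNR) $\tau$ is below $\lambda=(N-1)(\epsilon^{-1/(N-1)}-1)$, so its throughput vanishes exponentially in $\lambda$. We show that the capacity over all codes is positive at every SNR and is asymptotic to $\tau/\lambda$ nats as $\epsilon\to0$. The capacity is attained by flash signaling in which the artificial noise depends on the message. This dependence is necessary: independent artificial noise of any distribution attains at most half of the capacity in this limit. For independent Gaussian artificial noise we find the exact optimum at every SNR and every $\epsilon$. It is always within $0.54$ bit and a factor $e$ of the capacity, and the factor $e$ is sharp. Finally, we determine the asymptotically optimal throughput of non-adaptive and adaptive encoding, including the leading constants.
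\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{} transmitter with several antennas can protect a message without knowing the eavesdropper's channel, by sending noise in directions that the intended receiver does not hear. In slow fading the protection fails with some probability. This paper asks how much rate must be given up to make that probability small, when no restriction is placed on the code.

\subsection{Background and Previous Work}
Wiretap coding originates in~\cite{Wyner,CK}, and artificial noise in~\cite{GN}. Using the outage formulation of~\cite{ZMMH}, Zhang, Zhou and McKay~\cite{ZZM} optimized the rates and the power split of Gaussian beamforming with isotropic Gaussian noise. Their Propositions~1 and~2 give closed-form solutions for non-adaptive encoding (NAE) and adaptive encoding (AE). Both solutions stop transmitting when the SNR falls below a threshold, and this threshold grows without bound as the secrecy constraint is tightened.

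Related designs optimize Gaussian covariances~\cite{GSJ,WML}, account for noise at the eavesdropper~\cite{Yang}, or adapt only some of the parameters~\cite{LMWH}. They all optimize within a Gaussian signal model. For general inputs, the recent work~\cite{LAGR} proves Gaussian optimality for one transmit antenna or under a less-noisy ordering of the channels, and shows that its conclusions can fail otherwise. Neither hypothesis holds here. Secrecy at low SNR has also been studied in~\cite{Gursoy} and, as a capacity per unit cost, in~\cite{ELG}. We are not aware of an earlier determination of the capacity of the channel of~\cite{ZZM} as the outage probability tends to zero.

\subsection{Our Approach and Contributions}
We keep the channel of~\cite{ZZM} and measure the information that a code actually leaks. We consider two scenarios.
\begin{itemize}
\item In the first, the artificial noise is independent of the message. For Gaussian noise with any space-time covariance and any codebook, the optimal rate is the concave envelope of the rate in~\cite{ZZM} (Proposition~\ref{p:gauss}). For noise of any distribution, the rate is at most $\tau/(2\lambda)$ (Proposition~\ref{p:indep}).
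\item In the second, the code is arbitrary. We bound the capacity for all parameters (Proposition~\ref{p:bounds}). Our main result is that it is asymptotic to $\tau/\lambda$ (Proposition~\ref{p:main}). The optimal throughput therefore decays only polynomially in $\epsilon$, and we find its leading term (Proposition~\ref{p:thr}).
\end{itemize}

Several ingredients are standard. The coding argument is that of compound wiretap channels~\cite{LKPS}, with a prefix channel~\cite{CK} and soft covering~\cite{HV,Cuff}. The converses start from the genie and noise-coupling arguments of~\cite{Sato,KW}, and the Gaussian one follows the treatment of parallel channels in~\cite{LPS}. Rare, costly symbols are the classical route to capacity per unit cost~\cite{Verdu,ELG}, and bursty transmission is used for relay channels in~\cite{EMZ}. Symbol-dependent noise appears, with a different objective, in~\cite{KMW}. The main new steps are the signal construction behind Proposition~\ref{p:main} and the coupling behind Proposition~\ref{p:indep}.

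\section{System Model and Performance Metric}
Alice has $N\ge2$ antennas, and Bob and Eve have one each. Put $k=N-1$. When Alice sends ${\bf x}$, Bob receives ${\bf h}^T{\bf x}$ plus $\CN(0,1)$ noise. Eve receives ${\bf g}^T{\bf x}$ without noise, which is the worst case adopted in~\cite{ZZM}. The vectors ${\bf h}$ and ${\bf g}$ are independent, ${\bf h}\sim\CN(0,I)$, and ${\bf g}\sim\CN(0,\sigma_g^2I)$. Both are constant over a codeword. Alice and Bob know ${\bf h}$, while Eve knows both channels and the code. For each ${\bf h}$, the average power over a codeword is at most $P$. Rates are in nats unless stated otherwise.

\subsection{Signal and Artificial Noise}
Fix ${\bf h}$ and let $\tau=P\|{\bf h}\|^2$. Express the input in an orthonormal basis whose first vector is ${\bf h}^*/\|{\bf h}\|$, and scale it by $\|{\bf h}\|$. A block of $n$ inputs then consists of a vector $X\in\mathbb C^n$, which Bob hears, and a matrix $V\in\mathbb C^{n\times k}$, which he does not. We call $V$ the artificial noise. After normalization, Bob and Eve observe
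\begin{equation}
Y=X+Z,\qquad Y_g=X+S_g,\qquad S_g=Vg_2/g_1,\label{eq:model}
\end{equation}
where $Z\sim\CN(0,I_n)$ and $g=(g_1,g_2)\in\mathbb C\times\mathbb C^k$ has independent $\CN(0,1)$ entries. The power constraint becomes $\E\|X\|^2+\E\|V\|_F^2\le n\tau$. Information quantities involving $Y_g$ are evaluated at a fixed $g$.

\subsection{Secrecy Outage Capacity}
A code maps a uniform message $M$ to $(X,V)$ by an arbitrary stochastic rule. A rate $R$ is achievable if there are codes with at least $e^{nR}$ messages, and numbers $\delta_n\to0$, such that Bob's error probability is at most $\delta_n$ and
\begin{equation}
\Pr\nolimits_g\{I(M;Y_g)>n\delta_n\}\le\epsilon+\delta_n.\label{eq:sop}
\end{equation}
For $0<\epsilon<1$, the supremum of achievable rates is the secrecy outage capacity $C_\epsilon(\tau)$. Our converses need only this weak notion of secrecy. Our codes also achieve secrecy in total variation, and they remain secure if Eve has receiver noise.

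We write $C^{\rm I}_\epsilon(\tau)$ for the supremum over codes in which $V$ is independent of $(M,X)$. We write $C^{\rm G}_\epsilon(\tau)$ if, in addition, the entries of $V$ are jointly circularly symmetric Gaussian, with any covariance across time and antennas. Thus $C^{\rm G}_\epsilon\le C^{\rm I}_\epsilon\le C_\epsilon$.

\subsection{The Benchmark Design}
Let
\[
\lambda=\lambda(\epsilon)=k(\epsilon^{-1/k}-1).
\]
If a row of $V$ is $\CN(0,(\lambda s/k)I_k)$, it costs energy $\lambda s$ and gives Eve noise of variance $s\,t(g)$, where
\begin{equation}
t(g)=\frac{\lambda\|g_2\|^2}{k|g_1|^2},\qquad \Pr\{t(g)<1\}=(1+\lambda/k)^{-k}=\epsilon.\label{eq:t}
\end{equation}
The maximal message rate of~\cite[Proposition~2]{ZZM} is accordingly
\[
R_{\rm A}(\tau)=\max_{p,s\ge0:\;p+\lambda s\le\tau}\psi(p,s),
\]
where $\psi(p,s)=\ln\frac{(1+p)s}{p+s}$ for $s>1$ and $\psi(p,s)=0$ otherwise. This rate is zero for $\tau\le\lambda$. By~\cite[Proposition~1]{ZZM}, it reaches a value $R>0$ at the SNR
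\begin{equation}
T(R)=\left(\sqrt{\lambda e^R}+\sqrt{e^R-1}\right)^2.\label{eq:T}
\end{equation}

\section{Secure Transmission Design\\with Message-Independent Artificial Noise}
This section keeps the usual architecture, in which the noise generator is separate from the encoder. The codebook is unrestricted.

\subsection{Gaussian Artificial Noise}
The optimum is as follows; the derivation is in Appendix~\ref{a:gauss}.

\begin{proposition}\label{p:gauss}
Let $R_0$ be the unique minimizer of $T(R)/R$ over $R>0$, and let $\tau_0=T(R_0)$. For every $N$, $\epsilon$ and $\tau$,
\[
C^{\rm G}_\epsilon(\tau)=\widehat R(\tau):=
\begin{cases}\tau R_0/\tau_0,&\tau\le\tau_0,\\ R_{\rm A}(\tau),&\tau>\tau_0.\end{cases}
\]
The function $\widehat R$ is the least concave majorant of $R_{\rm A}$, and $\widehat R(\tau)\le\tau/(e\lambda)$.
\end{proposition}

This has two consequences for the design.
\begin{itemize}
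\item Below $\tau_0$, Alice should run the benchmark at SNR $\tau_0$ on a fraction $\tau/\tau_0$ of each codeword and stay silent on the rest. The on-off threshold of~\cite{ZZM} is thus a consequence of using the same power in every symbol.
\item The improvement is strict for all $0<\tau<\tau_0$. For $N=4$ and $\epsilon=0.01$, we have $\lambda\approx10.9$, $\tau_0\approx40$ and $R_0\approx0.88$. At $\tau=\lambda$, the rate rises from zero to about $0.35$ bit.
\end{itemize}

\subsection{Artificial Noise of Arbitrary Distribution}
Discrete noise, or noise drawn from a structured codebook, might do better than Gaussian noise. The next bound, proved in Appendix~\ref{a:indep}, limits any such gain.

\begin{proposition}\label{p:indep}
For every $N$, $\epsilon$ and $\tau$, we have $C^{\rm I}_\epsilon(\tau)\le\tau/(2\lambda)$.
\end{proposition}

\section{Secure Transmission Design\\with Message-Dependent Artificial Noise}
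We now allow arbitrary joint encoding of $X$ and $V$.

\subsection{Capacity Bounds}
The following bounds are proved in Appendix~\ref{a:bounds}.

\begin{proposition}\label{p:bounds}
Let $x=\tau/(1+\sqrt\lambda)^2$. For every $N$, $\epsilon$ and $\tau>0$,
\[
\widehat R(\tau)\le C_\epsilon(\tau)\le\ln(1+x).
\]
The two bounds differ by at most $\min\{1/e,1/x\}$ nats, and their ratio is at most $e$.
\end{proposition}

The gap never exceeds $0.54$ bit, and it vanishes at high SNR. When $\epsilon\to0$ at a fixed SNR, however, the lower bound is asymptotic to $\tau/(e\lambda)$ and the upper bound to $\tau/\lambda$. We show next that the upper bound gives the correct value.

\subsection{Capacity in the High-Secrecy Limit}
Our main result is stated below and proved in Appendix~\ref{a:main}.

\begin{proposition}\label{p:main}
Let $a\ge36$. If $\lambda\ge a^{2a}$ and $\tau\le\lambda a^{-a}$, then
\[
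\left(1-\frac5{\sqrt a}\right)\frac\tau\lambda\le C_\epsilon(\tau)\le\frac\tau\lambda.
\]
Consequently, as $L=\min\{\lambda,\lambda/\tau\}\to\infty$, uniformly in $N$,
\[
C_\epsilon(\tau)=\frac\tau\lambda\left(1-O\left(\sqrt{\frac{\ln\ln L}{\ln L}}\right)\right).
\]
In particular, $C_\epsilon(\tau)\sim\tau\epsilon^{1/(N-1)}/(N-1)$ as $\epsilon\to0$, for every fixed $N$ and $\tau>0$.
\end{proposition}

The scheme exploits the fact that noise at Eve costs $\lambda$ times more than signal at Bob. In most symbols, Alice sends no artificial noise and draws $X$ from a distribution with a deep hole around the origin. In a rare flash, she sends $X=0$ and switches the noise on. Bob sees a point at the bottom of the hole. Eve sees a point pushed toward the rim, which is less surprising. The difference in log-likelihood is almost the full noise variance. An eavesdropper with large $t(g)$ does detect the flashes, but she learns correspondingly less from ordinary Gaussian symbols. A few such symbols, coded jointly with the flashes, offset this leakage.

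The result can be read in three ways.
\begin{itemize}
\item As $\epsilon\to0$, the benchmark attains a fraction $0$ of the capacity. Independent Gaussian noise attains exactly $1/e$, and independent noise of any distribution attains at most $1/2$. Dependence between the noise and the rest of the code is therefore necessary.
\item The minimum energy per secret nat, $\inf_\tau\tau/C_\epsilon(\tau)$, is asymptotic to $\lambda$. The benchmark needs at least $e\lambda$, even at its best operating point.
\item The gain from flash signaling is established only asymptotically. Our guarantee exceeds $1/2$ when $a>100$, which corresponds to values of $\epsilon$ far below practical ones. Propositions~\ref{p:gauss}--\ref{p:bounds} carry no such restriction.
\end{itemize}

\subsection{Throughput Performance Analysis}
Let $G=\|{\bf h}\|^2$. It has a ${\rm Gamma}(N,1)$ distribution, whose tail we denote by $\tilde\Gamma(N,\cdot)$. A non-adaptive encoder uses one code whenever $G\ge\mu$. An adaptive encoder chooses a code for each ${\bf h}$. The optimal throughputs are
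\[
\eta_{\rm NAE}=\sup_{\mu>0}\tilde\Gamma(N,\mu)\,C_\epsilon(P\mu),\qquad \eta_{\rm AE}=\E\,C_\epsilon(PG).
\]
We may also constrain only the overall outage probability, averaged over all fading blocks. This gives
\[
\eta_{\rm OV}=\sup\left\{\E\,C_{\epsilon({\bf h})}(PG):\ 0\le\epsilon({\bf h})\le1,\ \E\,\epsilon({\bf h})\le\epsilon\right\},
\]
with $C_0(\tau)=0$ and $C_1(\tau)=\ln(1+\tau)$. The following asymptotics are derived in Appendix~\ref{a:thr}.

\begin{proposition}\label{p:thr}
Fix $N$ and $P$, and let $\epsilon\to0$. Then
\[
\eta_{\rm NAE}\sim\frac{P\epsilon^{1/k}}k\max_{\mu>0}\mu\tilde\Gamma(N,\mu),\qquad
\eta_{\rm AE}\sim\frac{NP\epsilon^{1/k}}k,
\]
and
\[
\eta_{\rm OV}\sim
\begin{cases}
P\epsilon\ln(1/\epsilon),&N=2,\\[2pt]
\dfrac{P\epsilon^{1/k}}k\left(\dfrac{\Gamma(N+r)}{\Gamma(N)}\right)^{1/r},&N\ge3,\quad r=\dfrac k{k-1}.
\end{cases}
\]
The NAE and AE throughputs of~\cite{ZZM} are both $O(\lambda^{N-1}e^{-\lambda/P})$.
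\end{proposition}

Thus tightening the secrecy constraint costs only a power of $\epsilon$. In this limit, adaptation multiplies the throughput by $N/\max_\mu\mu\tilde\Gamma(N,\mu)$, whatever the value of $P$.

\section{Conclusion}
We determined the leading term of the secrecy outage capacity and of the optimal throughput as the outage probability tends to zero. Reaching it requires artificial noise that is encoded jointly with the signal. With independent Gaussian noise, we solved the design problem exactly for all parameters. We have not determined the capacity exactly at a fixed $\epsilon$; Proposition~\ref{p:main} shows that neither the benchmark rate nor its concave envelope is the answer in general. We also leave open where the limiting fraction for independent non-Gaussian noise lies in $[1/e,1/2]$.

\appendix
\subsection{Preliminary Lemmas}\label{a:lemmas}
A \emph{symbol type} is a joint law of an auxiliary variable $U$ and one channel input $(X,V)$. Its cost is $\E(|X|^2+\|V\|^2)$, and its advantage at $g$ is $d(g)=I(U;Y)-I(U;Y_g)$.

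\begin{lemma}\label{l:code}
Take finitely many symbol types, with costs $c_j$ and advantages $d_j(g)$. Let $\alpha_j\ge0$ satisfy $\sum_j\alpha_j\le1$ and $\sum_j\alpha_jc_j\le\tau$. If $\sum_j\alpha_jd_j(g)\ge R>0$ whenever $t(g)\ge1$, then $C_\epsilon(\tau)\ge R$. If every $V_j$ is circularly symmetric Gaussian and independent of $(U_j,X_j)$, the same bound holds for $C^{\rm G}_\epsilon(\tau)$.
\end{lemma}

\begin{proof}
By shrinking the $\alpha_j$ slightly, we may assume that the power constraint is strict. Put $B=\sum_j\alpha_jI(U_j;Y_j)$, which is finite. Fix $0<R'<R$ and $R_e\in(B-R,B-R')$. For each of $\lceil e^{nR'}\rceil$ messages, draw $\lceil e^{nR_e}\rceil$ independent codewords. Each has independent letters, $\lfloor\alpha_jn\rfloor$ of them distributed as $U_j$. Alice chooses a codeword of her message uniformly and generates each input from its conditional law given the letter. She is silent in the remaining positions.

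Since $R'+R_e<B$, the channel coding theorem shows that Bob's error probability, averaged over codebooks, tends to zero. The soft-covering theorem~\cite{HV,Cuff} states that a random codebook whose rate exceeds the mutual information per symbol produces an output whose expected total variation distance from the product output law tends to zero. Both theorems hold for general alphabets and finitely many symbol types, since they require only the law of large numbers for the information density.

If $t(g)\ge1$, then $R_e>B-R\ge\sum_j\alpha_jI(U_j;Y_{g,j})$, so soft covering applies to each message. Hence the total variation distance $\theta_g$ between $P_{MY_g}$ and $P_MP_{Y_g}$ tends to zero in mean over codebooks. By dominated convergence, so does $\E_g[\theta_g1\{t(g)\ge1\}]$. The power of the code converges in probability to $\sum_j\alpha_jc_j<\tau$. By Markov's inequality, some sequence of codebooks has all three properties.

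Finally, a distribution on $m$ points at total variation distance $\theta$ from the uniform one has entropy at least $\ln m-\theta\ln m-\ln2$, by maximal coupling and Fano's inequality. Applying this to Eve's posterior gives $I(M;Y_g)\le\theta_g\ln\lceil e^{nR'}\rceil+\ln2$. Together with~\eqref{eq:t}, this gives~\eqref{eq:sop}.
\end{proof}

\begin{lemma}\label{l:eve}
Consider codes achieving a rate $R$. Fix $\epsilon'\in(\epsilon,1)$ and put $\lambda'=\lambda(\epsilon')<\lambda$. For all large $n$, every positive semidefinite $k\times k$ matrix $K$ and every $m\in\mathbb C^k$, there is a $g$ such that
\[
I(M;Y)-I(M;Y_g)\ge n(R-o(1)),\qquad
\frac{g_2^HKg_2}{|g_1+m^Tg_2|^2}\le\frac{\tr K}{\lambda'}.
\]
The $o(1)$ term depends only on the sequence of codes.
\end{lemma}

\begin{proof}
By Fano's inequality and~\eqref{eq:sop}, the first inequality holds on a set of probability greater than $1-\epsilon'$. It suffices to show that the second holds with probability at least $\epsilon'$. This is clear if $K=0$. Otherwise, put $c=\lambda'/\tr K$, and let $\kappa_i$ be the eigenvalues of $K$. Among discs of a given radius, the centered one has the largest $\CN(0,1)$ measure. Conditioning on $g_2$ therefore gives
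\[
\Pr\{|g_1+m^Tg_2|^2\ge c\,g_2^HKg_2\}\ge\E e^{-c\,g_2^HKg_2}
=\prod_{i=1}^k(1+c\kappa_i)^{-1}\ge(1+\lambda'/k)^{-k}=\epsilon'.
\]
The last inequality is the arithmetic-geometric mean inequality.
\end{proof}

\begin{lemma}\label{l:couple}
Let $S$ be independent of $(M,X)$. Couple $S$ with $Z\sim\CN(0,I_n)$ in any way, keeping the pair independent of $(M,X)$. Then
\[
I(M;X+Z)-I(M;X+S)\le I(X;X+Z\mid X+S)\le I(S;Z-S).
\]
\end{lemma}

\begin{proof}
The left side does not depend on the coupling. It is at most $I(M;X+Z\mid X+S)$, which is at most the middle term. The middle term equals $I(X;Z-S\mid X+S)$, which is at most $I(X,S;Z-S)=I(S;Z-S)$.
\end{proof}

\subsection{Proposition~\ref{p:gauss}}\label{a:gauss}
We first identify the envelope. With $w=1-e^{-R}$, differentiation of~\eqref{eq:T} gives
\[
e^{-R}T''(R)=1+\lambda+\sqrt\lambda\,\frac{w^2+4w-1}{2w^{3/2}}.
\]
The fraction has derivative $(1-w)(3-w)/(4w^{5/2})>0$, and it increases from $-\infty$ to $2$ on $(0,1)$. So $T$ is first concave and then convex. The function $RT'(R)-T(R)$ starts at $-\lambda$, has derivative $RT''(R)$, and tends to infinity. It therefore has a unique zero $R_0$, which lies in the convex part and minimizes $T(R)/R$.

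It follows that the greatest convex minorant of $T$, with $T(0)$ set to zero, is $R\tau_0/R_0$ up to $R_0$ and $T(R)$ afterwards. Its inverse $\widehat R$ is the least concave majorant of $R_{\rm A}$. Since $T(R)\ge\lambda e^R\ge e\lambda R$, we have $\widehat R(\tau)\le\tau R_0/\tau_0\le\tau/(e\lambda)$.

For achievability, let $(p,s)$ attain $R_{\rm A}(\max\{\tau,\tau_0\})$. Apply Lemma~\ref{l:code} with $U=X\sim\CN(0,p)$, independent $V\sim\CN(0,(\lambda s/k)I_k)$, and $\alpha=\min\{1,\tau/\tau_0\}$.

For the converse, let $K=\E[V^HV]/n$, and take $g$ from Lemma~\ref{l:eve} with $m=0$. Diagonalize the covariance of $S_g$ by a unitary change of basis in $\mathbb C^n$, which preserves the law of $Z$. Denote its eigenvalues by $s_i$, and put $p_i=\E|X_i|^2$ in this basis. Then
\begin{equation}
\frac1n\sum_i(p_i+\lambda s_i)\le\frac{\E\|X\|^2}n+\frac\lambda{\lambda'}\tr K\le\frac\lambda{\lambda'}\tau.\label{eq:budget}
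\end{equation}
Couple the two noises independently in each coordinate, so that the one with larger variance is the other plus independent Gaussian noise. A coordinate $Y_i$ with $s_i\le1$ is then $Y_{g,i}$ plus independent noise, and contributes nothing to $I(X;Y\mid Y_g)$. Hence
\[
I(X;Y\mid Y_g)\le\sum_{i:\,s_i>1}\left[h(Y_i\mid Y_{g,i})-h(Z_i\mid S_{g,i})\right].
\]
The linear estimation error of $Y_i$ from $Y_{g,i}$ is $(1+p_i)(s_i-1)/(p_i+s_i)$. The conditional variance of $Z_i$ is $(s_i-1)/s_i$. By Gaussian maximum entropy, each summand is at most $\psi(p_i,s_i)\le\widehat R(p_i+\lambda s_i)$. Lemma~\ref{l:couple}, concavity and~\eqref{eq:budget} now give $R\le\widehat R(\tau\lambda/\lambda')$. Let $\epsilon'\downarrow\epsilon$.\hfill$\square$

\subsection{Proposition~\ref{p:indep}}\label{a:indep}
Let $S$ be independent of $(M,X)$, with finite second moment, and put
\[
\Delta=I(M;X+Z)-I(M;X+S).
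\]
We show that $\Delta\le\E\|S\|^2/2$, using two couplings in Lemma~\ref{l:couple}.

First take $Z$ independent of $S$. Since $Z$ is symmetric, this gives $\Delta\le J$, where $J=I(S;S+Z)$.

For the second coupling, let $B_u$ be a standard complex Brownian motion independent of $S$, with $B_1\sim\CN(0,I_n)$. Put $\xi_u=uS+B_u$ and $\widehat S_u=\E[S\mid\xi_{[0,u]}]$. The innovations theorem~\cite{FKK} states that $\xi_u-\int_0^u\widehat S_v\,dv$ is again a standard Brownian motion. Duncan's theorem~\cite{Duncan}, together with the sufficiency of $\xi_1$, gives
\[
J=I(S;\xi_{[0,1]})=\int_0^1\E\|S-\widehat S_u\|^2\,du.
\]
Now take
\[
Z=\xi_1-\int_0^1\widehat S_u\,du=B_1+\int_0^1(S-\widehat S_u)\,du\sim\CN(0,I_n).
\]
By orthogonality of the estimation error, $\E[S^HZ]=J$. Since $Z$ is a function of $\xi_{[0,1]}$, we also have $I(S;Z)\le J$. Gaussian maximum entropy and $\ln y\le y-1$ yield
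\begin{align*}
h(Z-S)&\le n\ln(\pi e)+\E\|Z-S\|^2-n=n\ln(\pi e)+\E\|S\|^2-2J,\\
h(Z-S\mid S)&=h(Z\mid S)\ge n\ln(\pi e)-J.
\end{align*}
Thus $\Delta\le\E\|S\|^2-J$. Adding the two bounds gives $2\Delta\le\E\|S\|^2$.

Take $g$ from Lemma~\ref{l:eve} with $K=\E[V^HV]/n$ and $m=0$. Then $\E\|S_g\|^2\le n\tau/\lambda'$, so $R\le\tau/(2\lambda')$. Let $\epsilon'\downarrow\epsilon$.\hfill$\square$

\subsection{Proposition~\ref{p:bounds}}\label{a:bounds}
The lower bound follows from Proposition~\ref{p:gauss}. For the upper bound, put $p=\E\|X\|^2/n$, which we may assume positive. Write $V=Xm^T+V'$, with $m$ chosen so that $\E[X^HV']=0$. Put $K=\E[V'^HV']/n$, so that $p+\tr K\le\tau$.

For the $g$ given by Lemma~\ref{l:eve}, Eve's observation is a nonzero multiple of $X+S'$, where $S'=V'g_2/(g_1+m^Tg_2)$. We have $\E[X^HS']=0$, and $s=\E\|S'\|^2/n$ satisfies $p+\lambda's\le\tau$. Linear estimation of $X$ from $Y_g$ has error $ps/(p+s)$ per symbol. With $Z$ independent of $(M,X,V)$, it follows that
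\[
n(R-o(1))\le I(M;Y\mid Y_g)\le h(Y\mid Y_g)-h(Z)\le n\ln\left(1+\frac{ps}{p+s}\right).
\]
If $s>0$, the Cauchy--Schwarz inequality gives $(1/p+1/s)(p+\lambda's)\ge(1+\sqrt{\lambda'})^2$. Hence $ps/(p+s)\le\tau/(1+\sqrt{\lambda'})^2$, which also holds if $s=0$. Letting $\epsilon'\downarrow\epsilon$ proves the upper bound.

To compare the bounds, note that $T(R)\le e^R(1+\sqrt\lambda)^2$, so $R_{\rm A}(\tau)\ge\ln x$. By concavity, $\widehat R(\tau)\ge x/e$ for $x\le e$. In that range, $\ln(1+x)-x/e\le1/e$, with the maximum at $x=e-1$, and the ratio is at most $e$. For $x\ge e$, the difference is at most $\ln(1+1/x)\le1/x$. The ratio is then at most $1+1/e$, since $\widehat R(\tau)\ge1$.\hfill$\square$

\subsection{Proposition~\ref{p:main}}\label{a:main}
The upper bound follows from Proposition~\ref{p:bounds}. For the lower bound, set
\[
\rho=a\ln a,\qquad q=e^{-\rho}=a^{-a},\qquad b=1+1/\sqrt a.
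\]
We define two symbol types and bound their advantages for every $t=t(g)\ge1$.

\emph{Step 1: the flash symbol.} On $\mathbb C$, let $f_0(z)=(2/\pi)(1+|z|^2)^{-3}$. This density has second moment $1$ and gives mass $(1+\rho)^{-2}$ to $\{|z|^2>\rho\}$. Define the density
\[
f(z)=Af_0(z)\exp\left(-(\rho-|z|^2)^+/b\right),
\]
where $A$ is the normalizing constant. Then $1\le A\le(1+\rho)^2$, and the second moment of $f$ is at most $(1+\rho)^2$.

Let $U\in\{0,1\}$, with $\Pr\{U=1\}=q$. If $U=0$, Alice sends $X\sim f$ and $V=0$. If $U=1$, she sends $X=0$ and $V\sim\CN(0,(\lambda a/k)I_k)$. The cost satisfies $c_1\le(1+\rho)^2+q\lambda a$.

\emph{Step 2: Bob's information.} Let $\varphi$ be the $\CN(0,1)$ density. Since $f(z)\le(2A/\pi)e^{(|z|^2-\rho)/b}$, a Gaussian integral gives
\[
(f*\varphi)(y)\le F(y):=\frac{2A}\pi\,\frac b{b-1}\exp\left(\frac{|y|^2}{b-1}-\frac\rho b\right).
\]
Also $q\varphi(y)\le e^{-\rho}/\pi\le F(y)$. So Bob's output density $P_Y=(1-q)f*\varphi+q\varphi$ is at most $2F$. Keeping only the term $U=1$ in the mutual information, we obtain
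\begin{equation}
\frac{I(U;Y)}q\ge D(\varphi\|P_Y)\ge\frac\rho b-\ln(4eA)-\ln(1+\sqrt a)-\sqrt a.\label{eq:bob}
\end{equation}

\emph{Step 3: Eve's information.} Given $U=0$, the density of $Y_g$ is $f$. Given $U=1$, it is the density of $S\sim\CN(0,at)$. Mutual information is at most the average divergence from any fixed output law. Choosing $f$ as that law gives $I(U;Y_g)\le qD(\CN(0,at)\|f)$.

By Jensen's inequality, $\E\ln(1+|S|^2)\le\ln(2at)$. The quantity $\E(\rho-|S|^2)^+$ decreases in $t$, and at $t=1$ it equals $\rho-a+ae^{-\rho/a}=\rho-a+1$. Therefore
\begin{align}
\frac{I(U;Y_g)}q&\le-\ln(\pi eat)-\ln\frac{2A}\pi+3\ln(2at)+\frac{\rho-a+1}b\nonumber\\
&=\frac{\rho-a+1}b-\ln(eA)+2\ln(2at).\label{eq:evebound}
\end{align}
Subtract~\eqref{eq:evebound} from~\eqref{eq:bob}. The terms in $\rho$ and $A$ cancel, and $(a-1)/b=a-\sqrt a$. Thus
\begin{equation}
d_1(g)\ge q\left[a-2\sqrt a-\ln(1+\sqrt a)-2\ln a-4\ln2-2\ln t\right].\label{eq:d1}
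\end{equation}
For very large $t$, we use instead the bound
\begin{equation}
d_1(g)\ge-H(U)\ge-q(\rho+1).\label{eq:d1b}
\end{equation}

\emph{Step 4: the Gaussian symbol.} Let $U=X\sim\CN(0,1/q)$, with independent $V\sim\CN(0,(\lambda/k)I_k)$. The cost is $c_2=1/q+\lambda$, and
\begin{equation}
d_2(g)=\ln\frac{1+1/q}{1+1/(qt)}\ge\ln\min\{t,1/q\}-\ln2.\label{eq:d2}
\end{equation}

\emph{Step 5: combining the types.} Put
\[
\beta=a-2\sqrt a-\ln(1+\sqrt a)-2\ln a-6\ln2.
\]
If $1\le t\le1/q$, then~\eqref{eq:d1} and~\eqref{eq:d2} give $d_1+2qd_2\ge q\beta$. If $t>1/q$, then~\eqref{eq:d1b} and~\eqref{eq:d2} give
\[
d_1+2qd_2\ge q(\rho-1-2\ln2)\ge qa\ge q\beta,
\]
because $\rho\ge3a$. So $d_1+2qd_2\ge q\beta$ for every $t\ge1$.

The hypothesis $\lambda\ge a^{2a}$ gives $q\lambda\ge e^\rho\ge(1+\rho)^2+2$. Hence
\[
c_1+2qc_2\le(1+\rho)^2+2+q\lambda(a+2)\le q\lambda(a+3).
\]
Choose $\alpha_1=\tau/(q\lambda(a+3))$ and $\alpha_2=2q\alpha_1$. The power constraint holds, and $\alpha_1+\alpha_2\le1$ because $\tau\le q\lambda$.

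For $a\ge36$, we have
\[
3\sqrt a\ge\ln(1+\sqrt a)+2\ln a+6\ln2+3.
\]
Indeed, at $a=36$ the left side is $18$ and the right side is less than $17$, and the left side grows faster from there on. Thus $\beta\ge a+3-5\sqrt a>0$. Lemma~\ref{l:code} now yields
\[
C_\epsilon(\tau)\ge\alpha_1q\beta=\frac\beta{a+3}\,\frac\tau\lambda\ge\left(1-\frac5{\sqrt a}\right)\frac\tau\lambda.
\]
For the asymptotic statement, choose $a$ with $a^{2a}=L$. Both hypotheses then hold, and $a\sim\ln L/(2\ln\ln L)$.\hfill$\square$

\subsection{Proposition~\ref{p:thr}}\label{a:thr}
We have $\lambda\sim k\epsilon^{-1/k}$ and $C_\epsilon(\tau)\le\tau/\lambda$. By Proposition~\ref{p:main}, $\lambda C_\epsilon(\tau)\to\tau$ for each $\tau$. Dominated convergence and $\E G=N$ give the formula for $\eta_{\rm AE}$. For $\eta_{\rm NAE}$, apply the upper bound for every $\mu$, and the limit at a maximizer of $\mu\tilde\Gamma(N,\mu)$.

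Both throughputs of~\cite{ZZM} are at most $\E R_{\rm A}(PG)$. By Proposition~\ref{p:gauss}, this is at most
\[
\frac P{e\lambda}\E[G1\{G>\lambda/P\}]=\frac{NP}{e\lambda}\tilde\Gamma(N+1,\lambda/P)=O(\lambda^{N-1}e^{-\lambda/P}).
\]

Next consider $\eta_{\rm OV}$ for $N\ge3$, and fix $\epsilon_0\in(0,1)$. Where $\epsilon({\bf h})\le\epsilon_0$, the rate is at most $PG\,\epsilon({\bf h})^{1/k}/(k(1-\epsilon_0^{1/k}))$. Elsewhere it is at most $PG$, and this happens with probability at most $\epsilon/\epsilon_0$. H\"older's inequality gives
\[
\eta_{\rm OV}\le\frac{P(\E G^r)^{1/r}\epsilon^{1/k}}{k(1-\epsilon_0^{1/k})}+P(\E G^4)^{1/4}(\epsilon/\epsilon_0)^{3/4}.
\]
The last term is $o(\epsilon^{1/k})$, since $k\ge2$. Let $\epsilon\to0$ and then $\epsilon_0\to0$. For the matching lower bound, take $\epsilon({\bf h})=\min\{1,\epsilon G^r/\E G^r\}$, and apply Proposition~\ref{p:main} and Fatou's lemma, using $1+r/k=r$. The stated formula follows from $\E G^r=\Gamma(N+r)/\Gamma(N)$.

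Finally, let $N=2$ and $\ell=\ln(1/\epsilon)$. Here $1+\lambda(\epsilon')=1/\epsilon'$, so Proposition~\ref{p:bounds} gives $C_{\epsilon'}(\tau)\le\tau\epsilon'$. With $u=\ell+\ln\ell$,
\[
\E[G\epsilon({\bf h})]\le u\epsilon+\E(G-u)^+=u\epsilon+(u+2)e^{-u}=(1+o(1))\epsilon\ell.
\]
For the lower bound, put $v=\ell-\ln\ell$. The event $\{v<G<v+1\}$ has probability $\omega\ge ve^{-v-1}=v\ell\epsilon/e$. Set $\epsilon({\bf h})=\epsilon/\omega$ on this event and zero elsewhere. On the event, $\lambda(\epsilon/\omega)\ge v\ell/e-1\to\infty$ and $PG/\lambda(\epsilon/\omega)\to0$ uniformly. Proposition~\ref{p:main} therefore gives a throughput of at least $(1-o(1))\,\omega\,Pv\,\epsilon/\omega\sim P\epsilon\ell$.\hfill$\square$

\end{document}
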